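\documentclass[a4paper]{amsart}

\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{theo}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Rem}{\noindent {\it Remark. }}
\newcommand{\com}{\mathbin{{\scriptstyle \circ }}}
\newcommand{\ten}{\mathbin{\otimes}}
\newcommand{\id}{\mathord{\mathit{id}}}
\newcommand{\supp}{\mathord{\mathrm{supp}}}
\newcommand{\Hom}{\mathord{\mathrm{Hom}}}
\newcommand{\cu}{\mathord{\epsilon}}
\newcommand{\cm}{\mathord{\Delta}}
\newcommand{\Cc}{\mathord{\mathcal{C}^{\infty}_{c}}}
\newcommand{\Esp}{\mathord{\mathcal{E}_{\mathit{sp}}}}
\newcommand{\EspL}{\mathord{\mathcal{E}_{\mathit{sp}}^{\Lambda}}}
\newcommand{\Gsp}{\mathord{\mathcal{G}_{\mathit{sp}}}}
\newcommand{\Sh}{\mathord{\mathrm{Sh}}}
\newcommand{\EtGrpd}{\mathord{\mathrm{EtGrpd}}}
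\newcommand{\CoAlg}{\mathord{\mathrm{CoAlg}}}
\newcommand{\HoAlgd}{\mathord{\mathrm{HoAlgd}}}

\title[Spectral representation of Hopf algebroids]
      {A short proof of the spectral representation of coalgebras
       and Hopf algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mr\v{c}un proved that the convolution algebra functor, from \'{e}tale Lie
groupoids over a manifold $M$ to Hopf algebroids over $\Cc(M)$, is fully
faithful and has a right adjoint, and he determined its essential image.
We give a short self-contained proof of this theorem in its original
generality, non-Hausdorff groupoids included. The proof rests on a universal
property of the module of compactly supported functions on a sheaf, and on
three identities valid in every Hopf algebroid. The companion theorem for
sheaves and coalgebras is obtained on the way.
\end{abstract}

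\maketitle

\section*{Introduction}

The convolution algebra $\Cc(G)$ of an \'{e}tale Lie groupoid $G$, familiar
from the work of Connes on foliations \cite{Con}, generalizes both the algebra
of functions on a manifold and the group algebra of a discrete group. A group
can be recovered from its group algebra with the help of the comultiplication,
and Mr\v{c}un \cite{Mrc02} extended this fact to groupoids (the published
accounts are \cite{Mrc07a,Mrc07b}). For a fixed Hausdorff manifold $M$ of
objects, he made $\Cc$ into a functor with values in Hopf algebroids over
$R=\Cc(M)$, and attached to each such Hopf algebroid $A$ an \'{e}tale Lie
groupoid $\Gsp(A)$. His theorem states that $\Cc$ is left adjoint to $\Gsp$,
that the unit $G\ra\Gsp(\Cc(G))$ is an isomorphism, and that $A$ comes from a
groupoid exactly when each localization $A_{y}$ has the arrows with target $y$
for a basis. He proved a parallel theorem for sheaves on $M$ and coalgebras
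over $R$.

Our purpose is to give a simpler proof of both theorems, with the same
definitions and hypotheses. For a discrete group the argument takes a few
lines, because the group is a basis of its algebra, and linear maps can be
defined and compared on this basis. In Section \ref{sec:mod} we show that the
same can be done for any sheaf $E$ on $M$. The stalk $E_{x}$ is a basis of the
localization $\Cc(E)_{x}$, and
$$ \Hom_{R}(\Cc(E),C)\cong\Hom_{\Sh(M)}(E,\widetilde{C})\;, $$
where $\widetilde{C}$ is the sheaf of germs of a module $C$. In Section
\ref{sec:coalg} this yields the comultiplication of $\Cc(E)$, the adjunction
for sheaves and the description of its image.

Section \ref{sec:conv} contains the definition of a Hopf algebroid and the
verification of the axioms for $\Cc(G)$. In Section \ref{sec:grpd} we construct
$\Gsp(A)$ from the identities
$$ \cu(ab)=\cu(a\cu(b))\;,\qquad \cu(a)\,ap=\cu(ap)\,a\;,\qquad
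   aS(a)=\cu(a)^{2}\;, $$
where $b\in A$, $p\in R$ and $a$ is $S$-invariant weakly grouplike. By the
first two, $a$ acts on $R$ as a weighted composition operator along a map
$\sigma_{a}$. By the third, $\sigma_{S(a)}$ is inverse to $\sigma_{a}$. The
groupoid structure is read off from these facts, and the main theorem
(Theorems \ref{theo:grpd}--\ref{theo:image}) follows.

The proof in \cite{Mrc02}, which is the text we compare with, has four
technical steps that are not needed here. The first identifies
$\Cc(E)\ten_{R}\Cc(F)$ with $\Cc(E\times_{M}F)$ by reducing the number of
summands of a tensor (Proposition 1.3 there). The second classifies all weakly
grouplike elements of $\Cc(E)$ by a shrinking argument in the non-Hausdorff
space $E$ (Propositions 1.4 and 3.5); in its place we use only that an
idempotent germ is $0$ or $1$. The third splits the projection $C\ra C_{x}$
locally (Proposition 2.1). The fourth obtains the source map from an exhaustion
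of open sets and a description of all algebra isomorphisms $\Cc(W)\ra\Cc(V)$
(Proposition 4.1 and Lemma 4.2). Moreover, both adjunctions are now
restrictions of the bijection displayed above, so there are no triangle
identities to check. The later papers known to us \cite{KM08,KM13,Kal} quote
the theorem without reproving it.

Several ingredients are borrowed. The spectral sheaf, the spectral groupoid
and the notions entering their definitions are those of \cite{Mrc02}. Testing
module maps on localizations is standard, and is used in this setting in
\cite{KM13}; see also \cite{Ste} for modules viewed as sheaves. The idea of
locating a point by the character $p\mapsto\cu(ap)(y)$ comes from the moment
map of a bimodule, constructed by Kali\v{s}nik and Mr\v{c}un
\cite[Section 3.2]{KM08}. Our second and third identities are variants of
formulas found there and in \cite[Proposition 3.2]{Mrc02}. The first is an
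additional axiom in \cite{KM08,KM13}, and is derived under a generation
hypothesis in \cite[Proposition 3.3]{Mrc02}; we show that it always holds
(compare \cite{TVD} for multiplier bialgebroids). In defining $\sigma_{a}$ on
the whole set where $\cu(a)\neq 0$ we imitate Kumjian's treatment of
normalizers \cite{Kum}. No result of these papers is assumed below.

We fix a Hausdorff manifold $M$ and a field $\FF\in\{\mathbb{R},\mathbb{C}\}$,
and write $R=\Cc(M)$ for the algebra of $\FF$-valued smooth functions with
compact support. Other manifolds need not be Hausdorff or second countable.
The only analytic tools are bump functions and finite partitions of unity, so
the proofs apply equally in each class $\mathcal{C}^{k}$, $k\geq 0$.

\section{Function module of a sheaf} \label{sec:mod}

By a {\em module} we mean an $R$-module in which every finite subset is fixed
pointwise by some element of $R$. Modules are vector spaces over $\FF$,
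$R$-linear maps between them are $\FF$-linear, and their tensor products are
taken over $R$. For an open set $W\subset M$ we regard $\Cc(W)$ as an ideal of
$R$. Partitions of unity give $R=\sum_{i}\Cc(W_{i})$ for each open cover
$(W_{i})$ of $M$.

A {\em cut-off at} $x\in M$ is a function in $R$ equal to $1$ near $x$. The
elements of a module $C$ which are annihilated by some cut-off at $x$ form a
submodule $N_{x}(C)$. We put
$$ C_{x}=C/N_{x}(C) $$
and call the class $c_{x}$ of $c\in C$ its {\em germ} at $x$. Then $R_{x}$ is
the ring of germs of smooth functions at $x$, and $C_{x}$ is a unital
$R_{x}$-module. An $R$-linear map $\alpha:C\ra D$ induces $R_{x}$-linear maps
$\alpha_{x}:C_{x}\ra D_{x}$. We begin with four standard facts.

\begin{lem} \label{lem:loc}
Let $C$ and $D$ be modules.
\begin{enumerate}
\item [(i)]   An element of $C$ is determined by its germs.
\item [(ii)]  An $R$-linear map $\alpha:C\ra D$ is injective (surjective) if
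              and only if every $\alpha_{x}$ is injective (surjective).
\item [(iii)] The rule $(c\ten d)_{x}\leftrightarrow c_{x}\ten d_{x}$
              identifies $(C\ten D)_{x}$ with $C_{x}\ten_{R_{x}}D_{x}$.
\item [(iv)]  A non-zero algebra homomorphism $\chi:R\ra\FF$ is the evaluation
              at a unique point of $M$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If all germs of $c$ vanish, then $M$ is covered by open sets $W$ with
$\Cc(W)c=0$. Hence $Rc=0$, and so $c=0$.

(ii) Suppose that $\alpha$ is injective and $\alpha(c)_{x}=0$. Then
$\alpha(\eta c)=0$ for a cut-off $\eta$ at $x$, so $c_{x}=0$. Surjectivity
clearly passes to $\alpha_{x}$. For the converses, apply (i) to the elements
of the kernel and of the cokernel of $\alpha$.

(iii) The rule is well defined in both directions. Indeed, a cut-off at $x$
acts as the identity on $C_{x}\ten_{R_{x}}D_{x}$, and it annihilates $c\ten d$
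if it annihilates $c$ or $d$.

(iv) Regard $\FF$ as a module through $\chi$. By (i), its element $1$ has a
non-zero germ at some $x$, so no cut-off at $x$ lies in $\ker\chi$. Any $f\in R$
with $f(x)\neq 0$ divides a cut-off at $x$, and therefore $\chi(f)\neq 0$. Thus
the evaluation at $x$ vanishes on $\ker\chi$, and equals $\lambda\chi$ for a
scalar $\lambda$. Both maps are non-zero and multiplicative, so $\lambda=1$.
The point is unique because $R$ separates points.
\end{proof}

We write $\Sh(M)$ for the category of {\em sheaves} on $M$, that is, of local
diffeomorphisms $\pi:E\ra M$ and continuous maps over $M$. Such maps are
automatically local diffeomorphisms. We put $E_{x}=\pi^{-1}(x)$, and call an
open set $U\subset E$ {\em elementary} if $\pi$ is injective on $U$.

Two elements of a module $C$ with the same germ at $x$ have the same germs near
$x$. Hence the sets $c_{W}=\{c_{x}\,|\,x\in W\}$, for $c\in C$ and $W\subset M$
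open, are a basis for a topology which makes
$$ \widetilde{C}=\coprod_{x\in M}C_{x} $$
a sheaf, with the smooth structure pulled back from $M$. An $R$-linear map
$\alpha$ induces a morphism of sheaves $\widetilde{\alpha}$ with components
$\alpha_{x}$. We say that $c\in C$ {\em represents} a map
$\phi:E\ra\widetilde{C}$ on an elementary set $U$ if $\phi(e)=c_{\pi(e)}$ for
all $e\in U$. The morphisms of sheaves $E\ra\widetilde{C}$ are exactly the maps
which can be represented near each point.

Since $E$ may be non-Hausdorff, we follow \cite{CraMoe} and treat a function
$u$ on $E$ as a family of germs, one at each $e\in E$, with no continuity
requirement. We transport the germ at $e$ along $\pi$ and denote it by
$\langle u,e\rangle\in R_{\pi(e)}$. The space $\Cc(E)$ is by definition spanned
by the compactly supported smooth functions on Hausdorff open subsets of $E$,
extended by zero germs. For $U$ elementary and $f\in\Cc(\pi(U))$, define
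$f[U]\in\Cc(E)$ by
$$ \langle f[U],e\rangle=f_{\pi(e)}\;\text{ for }e\in U\;,\qquad
   \langle f[U],e\rangle=0\;\text{ for }e\notin U\;. $$
By partitions of unity, every element of $\Cc(E)$ is a finite sum of functions
$f[U]$, with the sets $U$ taken from any prescribed cover of $E$ by elementary
sets. The formula $\langle pu,e\rangle=p_{\pi(e)}\langle u,e\rangle$ makes
$\Cc(E)$ a module, in which $p(f[U])=(pf)[U]$.

For $e\in E_{x}$, choose an elementary neighbourhood $U$ of $e$ and a cut-off
$\eta\in\Cc(\pi(U))$ at $x$, and put
$$ \Phi(e)=(\eta[U])_{x}\in\Cc(E)_{x}\;. $$
Another choice $U',\eta'$ gives the same germ, because
$\theta\eta[U]=\theta[U\cap U']=\theta\eta'[U']$ for a cut-off $\theta$ at $x$
with sufficiently small support. The map $\Phi$ is represented by $\eta[U]$
near $e$, so it is a morphism of sheaves.

\begin{prop} \label{prop:free}
Let $E$ be a sheaf on $M$.
\begin{enumerate}
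\item [(i)]  For each $x\in M$, the family $(\Phi(e))_{e\in E_{x}}$ is a basis
             of the $R_{x}$-module $\Cc(E)_{x}$.
\item [(ii)] For each module $C$ and each morphism $\phi:E\ra\widetilde{C}$
             there is exactly one $R$-linear map $\hat{\phi}:\Cc(E)\ra C$ with
             $\hat{\phi}_{\pi(e)}(\Phi(e))=\phi(e)$ for all $e\in E$. If $c$
             represents $\phi$ on $U$, then $\hat{\phi}(f[U])=fc$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) The germs of the generators are
\begin{equation} \label{eq:germ}
(f[U])_{x}=
\begin{cases}
f_{x}\Phi(e) & \text{if } U\cap E_{x}=\{e\}\;,\\
0            & \text{if } U\cap E_{x}=\emptyset\;.
\end{cases}
\end{equation}
The first case follows from $\eta(f[U])=f(\eta[U])$, with $\eta$ as above. In
the second, $x$ lies outside the closed set $\supp(f)$, so a cut-off at $x$
annihilates $f$. Thus our family generates $\Cc(E)_{x}$. It is linearly
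independent because, for each $e\in E_{x}$, the map
$u\mapsto\langle u,e\rangle$ induces an $R_{x}$-linear form on $\Cc(E)_{x}$
which is $1$ on $\Phi(e)$ and $0$ on $\Phi(e')$ for $e'\neq e$.

(ii) Let $\phi_{x}:\Cc(E)_{x}\ra C_{x}$ be the $R_{x}$-linear map which sends
$\Phi(e)$ to $\phi(e)$ for $e\in E_{x}$. The element $\hat{\phi}(u)$ is required
to have the germ $\phi_{x}(u_{x})$ at every $x$. By Lemma \ref{lem:loc} (i)
there is at most one such element. If $u=f[U]$ and $c$ represents $\phi$ on
$U$, then \eqref{eq:germ} shows that $fc$ is one. These sets $U$ cover $E$, so
the required element exists for every $u$, by additivity. The resulting map is
$R$-linear because it is so on germs.
\end{proof}

From now on we identify $e$ with $\Phi(e)$. Thus $E$ is an open subset of the
sheaf of germs of $\Cc(E)$, and {\em an $R$-linear map on $\Cc(E)$ is determined
by its values on $E$}. We call $\hat{\phi}$ the {\em extension} of $\phi$. In
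particular, a morphism of sheaves $\phi:E\ra F$ has an extension
$\phi_{+}:\Cc(E)\ra\Cc(F)$. It depends functorially on $\phi$, and
$\phi_{+}(f[U])=f[\phi(U)]$ by \eqref{eq:germ}.

\section{Grouplike germs of a coalgebra} \label{sec:coalg}

A {\em coalgebra} over $R$ is a module $C$ with $R$-linear maps
$\cm:C\ra C\ten C$ and $\cu:C\ra R$ obeying the counit laws
$(\cu\ten\id)\com\cm=\id=(\id\ten\cu)\com\cm$. Coassociativity is not required.
Coalgebras and the $R$-linear maps preserving $\cm$ and $\cu$ form a category
$\CoAlg(R)$.

By Lemma \ref{lem:loc} (iii), each $C_{x}$ is a coalgebra over $R_{x}$. A germ
$\zeta\in C_{x}$ is {\em grouplike} if $\cm_{x}(\zeta)=\zeta\ten\zeta$ and
$\cu_{x}(\zeta)=1$. Since equalities of germs persist nearby, the grouplike
germs form an open subset
$$ \Esp(C)\subset\widetilde{C}\;, $$
the {\em spectral sheaf} of $C$. Restricting the maps $\widetilde{\alpha}$ makes
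$\Esp$ a functor.

An element $c\in C$ is {\em weakly grouplike} if $\cm(c)$ has the form
$c\ten c'$, and {\em normalized at} $x$ if $\cu(c)_{x}=1$. If both conditions
hold, then $c=\cu(c)c'$ by the counit law, so $c_{x}=c'_{x}$ and $c_{x}$ is
grouplike. Every grouplike germ $c_{x}$ has such a representative, namely
$\eta c$ for a cut-off $\eta$ at $x$ which annihilates $\cm(c)-c\ten c$.

Now let $E$ be a sheaf. The maps $e\mapsto e\ten e$ and
$e\mapsto 1\in R_{\pi(e)}$ are locally represented by $\eta[U]\ten\eta[U]$ and
by $\eta$. We define
$$ \cm:\Cc(E)\lra\Cc(E)\ten\Cc(E)\;,\qquad \cu:\Cc(E)\lra R $$
as their extensions. The counit laws, coassociativity, cocommutativity and
compatibility with the maps $\phi_{+}$ all hold on $E$, and therefore on
$\Cc(E)$. So we have a functor $\Cc:\Sh(M)\ra\CoAlg(R)$. Comparing germs by
\eqref{eq:germ}, we find
\begin{equation} \label{eq:coalg}
\cm(ff'[U])=f[U]\ten f'[U]\;,\qquad \cu(f[U])=f
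\end{equation}
for $f,f'\in\Cc(\pi(U))$. Hence this is the coalgebra structure of
\cite{Mrc02}.

\begin{theo} \label{theo:sheaf}
For every sheaf $E$ on $M$ we have $\Esp(\Cc(E))=E$. For every coalgebra $C$
over $R$, the restriction $\alpha\mapsto\widetilde{\alpha}|_{E}$ is a natural
bijection
$$ \Hom_{\CoAlg(R)}(\Cc(E),C)\lra\Hom_{\Sh(M)}(E,\Esp(C))\;. $$
Thus $\Cc$ is a fully faithful left adjoint of $\Esp$.
\end{theo}
\begin{proof}
A germ $\sum_{e\in E_{x}}r_{e}e$ is grouplike if and only if $r_{e}^{2}=r_{e}$,
$r_{e}r_{e'}=0$ for $e\neq e'$, and $\sum r_{e}=1$. An idempotent germ of a
continuous function is $0$ or $1$, so the grouplike germs are exactly the
points of $E$.

By Proposition \ref{prop:free} (ii), restriction is a bijection from the
$R$-linear maps $\alpha:\Cc(E)\ra C$ to the morphisms
$\phi:E\ra\widetilde{C}$. The equations
$\cm\com\alpha=(\alpha\ten\alpha)\com\cm$ and $\cu\com\alpha=\cu$ can be tested
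on $E$, where they say that each $\phi(e)$ is grouplike. The bijection is
natural because restriction respects composition. For $C=\Cc(F)$ its inverse
is $\phi\mapsto\phi_{+}$, so $\Cc$ is fully faithful.
\end{proof}

Let $\Lambda$ be a set of weakly grouplike elements of a coalgebra $C$. The
germs $c_{x}$, with $c\in\Lambda$ normalized at $x$, form an open subset
$\EspL(C)$ of $\Esp(C)$. The extension of its inclusion is a homomorphism of
coalgebras
$$ \Psi^{\Lambda}_{C}:\Cc(\EspL(C))\lra C\;. $$
If $\Lambda$ consists of all weakly grouplike elements, then $\EspL(C)=\Esp(C)$
and this map is the counit $\Psi_{C}$ of the adjunction.

The set $\Lambda$ {\em normally generates} $C$ if $C$ is additively generated
by the products $fc$, where $f\in R$ and $c\in\Lambda$ is normalized at all
points of $\supp(f)$. It is {\em normally linearly independent} if the
following holds for each $x\in M$: whenever $c_{1},\ldots,c_{k}\in\Lambda$ are
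normalized at $x$ and have distinct germs there, a relation $\sum f_{i}c_{i}=0$
with $f_{i}\in R$ forces $(f_{i})_{x}=0$ for all $i$.

\begin{prop} \label{prop:crit}
With this notation, the three conditions in each item are equivalent:
\begin{enumerate}
\item [(i)]  $\Psi^{\Lambda}_{C}$ is surjective; $\EspL(C)_{x}$ generates the
             $R_{x}$-module $C_{x}$ for all $x$; $\Lambda$ normally
             generates $C$.
\item [(ii)] $\Psi^{\Lambda}_{C}$ is injective; $\EspL(C)_{x}$ is
             $R_{x}$-linearly independent in $C_{x}$ for all $x$; $\Lambda$ is
             normally linearly independent.
\end{enumerate}
\end{prop}
\begin{proof}
By Proposition \ref{prop:free}, $(\Psi^{\Lambda}_{C})_{x}$ is the canonical map
from the free $R_{x}$-module on the set $\EspL(C)_{x}$ to $C_{x}$. Lemma
\ref{lem:loc} (ii) now gives the equivalence of the first two conditions in
both items.

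The sheaf $\EspL(C)$ is covered by the elementary sets $c_{W}$, where
$c\in\Lambda$ and $W$ is the open set of points at which $c$ is normalized.
Hence the image of $\Psi^{\Lambda}_{C}$ is additively generated by the elements
$\Psi^{\Lambda}_{C}(f[c_{W}])=fc$ with $f\in\Cc(W)$. This completes (i). To
complete (ii), note that a relation $\sum f_{i}c_{i}=0$ gives one between the
germs at $x$, and that conversely a relation $\sum(f_{i})_{x}(c_{i})_{x}=0$
gives $\sum\eta f_{i}c_{i}=0$ for some cut-off $\eta$ at $x$.
\end{proof}

\begin{theo} \label{theo:coimage}
For a coalgebra $C$ over $R$, these statements are equivalent:
\begin{enumerate}
\item [(i)]   $C\cong\Cc(E)$ for some sheaf $E$ on $M$.
\item [(ii)]  $\Psi_{C}$ is an isomorphism.
\item [(iii)] The set of weakly grouplike elements is normally linearly
              independent and normally generates $C$.
\item [(iv)]  For each $x\in M$, the set $\Esp(C)_{x}$ is a basis of $C_{x}$
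              over $R_{x}$.
\end{enumerate}
Any sheaf $E$ as in {\rm (i)} is isomorphic to $\Esp(C)$.
\end{theo}
\begin{proof}
Proposition \ref{prop:crit} shows that (ii), (iii) and (iv) are equivalent, and
(ii) implies (i). By Theorem \ref{theo:sheaf}, an isomorphism $\Cc(E)\cong C$
carries $E$ onto $\Esp(C)$. This gives the last assertion and, by Proposition
\ref{prop:free} (i), also (iv).
\end{proof}

\section{Convolution Hopf algebroids} \label{sec:conv}

We use the axioms of \cite[Definition 3.1]{Mrc02}, written in the notation
$\cm(a)=\sum a_{1}\ten a_{2}$.

\begin{dfn} \rm
Let $A$ be an associative $\FF$-algebra containing $R$ as a subalgebra, such
that each finite subset of $A$ has a two-sided identity in $R$. Regard $A$ as a
module by left multiplication, so that $fa\ten b=a\ten fb$ in $A\ten A$ for
$f\in R$. We call $A$ a {\em Hopf algebroid} over $R$ if it is equipped with a
coalgebra structure $(\cm,\cu)$ and an $\FF$-linear map $S:A\ra A$ such that,
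for all $a,b\in A$ and $f,p\in R$,
\begin{enumerate}
\item [(H1)] $\cu(f)=f$, $\;\cm(fp)=f\ten p\;$ and
             $\;\sum a_{1}p\ten a_{2}=\sum a_{1}\ten a_{2}p$,
\item [(H2)] $\cm(ab)=\sum a_{1}b_{1}\ten a_{2}b_{2}$,
\item [(H3)] $S(f)=f$, $\;S(S(a))=a\;$ and $\;S(ab)=S(b)S(a)$,
\item [(H4)] $\sum S(a_{1})a_{2}=\cu(S(a))$.
\end{enumerate}
\end{dfn}

The sum in (H2) is well defined by (H1), and that in (H4) by (H3). The
morphisms of the category $\HoAlgd(R)$ of Hopf algebroids are the homomorphisms
of algebras and of coalgebras which fix $R$ pointwise and commute with $S$.

An {\em \'{e}tale Lie groupoid} over $M$ is a groupoid with objects $M$ and a
manifold of arrows $G$, all of whose structure maps are local diffeomorphisms.
We write $s$ and $t$ for source and target, so that $gh$ is defined when
$s(g)=t(h)$, and we identify $M$ with the open set of units. These groupoids,
with the smooth functors which are the identity on $M$, form a category
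$\EtGrpd(M)$.

We always regard $G$ as a sheaf through $t$, so $\Cc(G)$ is a coalgebra. An open
set $U\subset G$ on which both $s$ and $t$ are injective is a {\em bisection}.
It defines a diffeomorphism
$$ \sigma_{U}=s\com(t|_{U})^{-1}:t(U)\lra s(U)\;. $$
Bisections cover $G$ and are closed under products and inverses. For $g\in U$,
the germ $\sigma_{g}$ of $\sigma_{U}$ at $t(g)$ depends only on $g$. The
convolution product and the antipode are given by
$$ \langle uv,k\rangle=\sum_{gh=k}\langle u,g\rangle\,
   (\langle v,h\rangle\com\sigma_{g})\;,\qquad
   \langle S(u),g\rangle=\langle u,g^{-1}\rangle\com\sigma_{g}\;. $$
The sum is finite because $u$ has finitely many non-zero germs in each fibre of
$t$. For bisections $U$ and $V$ these formulas become
\begin{equation} \label{eq:conv}
f[U]\,p[V]=f(p\com\sigma_{U})[UV]\;,\qquad
S(f[U])=(f\com\sigma_{U}^{-1})[U^{-1}]\;.
\end{equation}
Here $f(p\com\sigma_{U})$ is supported in the compact subset
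$\supp(f)\cap\sigma_{U}^{-1}(\supp(p))$ of $t(UV)$. Hence both operations
preserve $\Cc(G)$.

\begin{prop} \label{prop:conv}
With $f\in R$ identified with $f[M]$, these operations make $\Cc(G)$ a Hopf
algebroid, and $\phi\mapsto\phi_{+}$ defines a functor
$\Cc:\EtGrpd(M)\ra\HoAlgd(R)$.
\end{prop}
\begin{proof}
By additivity we may work with functions on bisections. If $u=f[U]$ and
$v=p[V]$ are read as ordinary functions on $U$ and $V$, then \eqref{eq:conv}
says that $(uv)(gh)=u(g)v(h)$ on $UV$ and $S(u)(g^{-1})=u(g)$ on $U^{-1}$. This
gives associativity and (H3). It also shows that left and right multiplication
by $q\in R$ multiply $u$ by $q\com t$ and by $q\com s$. So left multiplication
is the given module structure, and finite sets have identities in $R$.

The first two parts of (H1) are \eqref{eq:coalg} for $U=M$. For the remaining
axioms we write the generators as $u=ff'[U]$ and $v=pp'[V]$, with
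$f,f'\in\Cc(t(U))$ and $p,p'\in\Cc(t(V))$. By \eqref{eq:coalg} and
\eqref{eq:conv},
\begin{gather*}
f[U]\,q\ten f'[U]=\cm(uq)=f[U]\ten f'[U]\,q\;,\\
f[U]\,p[V]\ten f'[U]\,p'[V]
   =\cm\bigl(ff'((pp')\com\sigma_{U})[UV]\bigr)=\cm(uv)\;,\\
S(f[U])\,f'[U]=(ff')\com\sigma_{U}^{-1}=\cu(S(u))\;.
\end{gather*}
These are the last part of (H1), (H2) and (H4). Finally, a morphism $\phi$ maps
each bisection $U$ to a bisection with $\sigma_{\phi(U)}=\sigma_{U}$, respects
products and inverses of bisections, and fixes $M$. By \eqref{eq:conv}, the
homomorphism of coalgebras $\phi_{+}$ is therefore a morphism of Hopf
algebroids.
\end{proof}

\section{Groupoid of arrows of a Hopf algebroid} \label{sec:grpd}

Let $A$ be a Hopf algebroid over $R$. We call $a'\in A$ a {\em companion} of
$a\in A$ if
$$ \cm(a)=a\ten a'\qquad\text{and}\qquad\cm(S(a))=S(a')\ten S(a)\;. $$
The elements which have a companion are called {\em $S$-invariant weakly
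grouplike}, and $G^{S}_{w}(A)$ denotes the set of all of them.

\begin{lem} \label{lem:id}
The set $G^{S}_{w}(A)$ contains $R$ and is closed under multiplication and
under $S$. Furthermore,
\begin{enumerate}
\item [(i)]   $\cu(ab)=\cu(a\cu(b))$ for all $a,b\in A$,
\item [(ii)]  $\cu(a)\,ap=\cu(ap)\,a$ for all $a\in G^{S}_{w}(A)$ and $p\in R$,
\item [(iii)] $aS(a)=\cu(a)^{2}$ for all $a\in G^{S}_{w}(A)$.
\end{enumerate}
\end{lem}
\begin{proof}
Any $\eta\in R$ with $\eta f=f$ is a companion of $f\in R$. Let $a'$ and $b'$
be companions of $a$ and $b$. By (H2) and (H3), $a'b'$ is a companion of $ab$.
The counit laws give $a=\cu(a)a'$ and $S(a)=\cu(S(a))S(a')$. Hence
$\cm(a)=a'\ten a$ and $\cm(S(a))=S(a)\ten S(a')$, which means that $S(a')$ is a
companion of $S(a)$.

(i) Take any $a,b\in A$ and put $f=\cu(S(a))$. Using (H2), (H3), (H4) and
$\cm(fb)=\sum b_{1}\ten fb_{2}$, we get
$$ \cu(S(ab))=\sum S(b_{1})S(a_{1})a_{2}b_{2}=\sum S(b_{1})fb_{2}
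   =\cu(S(fb))\;. $$
This reads $\cu(S(b)S(a))=\cu(S(b)\cu(S(a)))$, and $S$ is surjective.

(ii) By (H1) we have $a\ten a'p=ap\ten a'$. Applying $\cu\ten\id$ gives
$ap=\cu(ap)a'$. Now multiply on the left by $\cu(a)$.

(iii) Axiom (H4), applied to $\cm(S(a))=S(a')\ten S(a)$, gives
$a'S(a)=\cu(a)$. Again multiply on the left by $\cu(a)$.
\end{proof}

For $a\in G^{S}_{w}(A)$, let $W_{a}$ be the open set
$\{y\in M\,|\,\cu(a)(y)\neq 0\}$.

\begin{prop} \label{prop:sigma}
For each $a\in G^{S}_{w}(A)$ there is a unique map $\sigma_{a}:W_{a}\ra M$ such
that
\begin{equation} \label{eq:sigma}
\cu(ab)=\cu(a)\,(\cu(b)\com\sigma_{a})\quad\text{on }W_{a}\;,
\quad\text{for all }b\in A\;.
\end{equation}
These maps are smooth and have the following properties:
\begin{enumerate}
\item [(i)]   $fap=f(p\com\sigma_{a})\,a$ for $f\in\Cc(W_{a})$ and $p\in R$.
\item [(ii)]  $\sigma_{f}=\id$ on $W_{f}$ for $f\in R$, and
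              $\sigma_{ab}=\sigma_{b}\com\sigma_{a}$ on
              $\sigma_{a}^{-1}(W_{b})$ for $b\in G^{S}_{w}(A)$.
\item [(iii)] $\sigma_{a}$ is a diffeomorphism onto $W_{S(a)}$ with inverse
              $\sigma_{S(a)}$, and $\cu(S(a))\com\sigma_{a}=\cu(a)$ on $W_{a}$.
\end{enumerate}
\end{prop}
\begin{proof}
Multiply the identity of Lemma \ref{lem:id} (ii) on the right by $q\in R$ and
apply $\cu$. The result is $\cu(a)\cu(apq)=\cu(ap)\cu(aq)$. So for $y\in W_{a}$
the map
$$ R\lra\FF\;,\qquad p\longmapsto\cu(ap)(y)/\cu(a)(y) $$
is a homomorphism of algebras. It is non-zero because $ap=a$ for some $p$. By
Lemma \ref{lem:loc} (iv) it is the evaluation at a unique point
$\sigma_{a}(y)$. This proves uniqueness and \eqref{eq:sigma} for $b\in R$, and
Lemma \ref{lem:id} (i) extends \eqref{eq:sigma} to all $b$. The function
$p\com\sigma_{a}=\cu(ap)/\cu(a)$ is smooth for every $p\in R$. Since the sets
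$\{p\neq 0\}$ form a basis of $M$ and local coordinates can be chosen in $R$,
the map $\sigma_{a}$ is smooth.

(i) Multiply the identity of Lemma \ref{lem:id} (ii) on the left by
$f/\cu(a)\in\Cc(W_{a})$.

(ii) The first claim holds because $\cu(fp)=fp$. On $\sigma_{a}^{-1}(W_{b})$,
equation \eqref{eq:sigma} shows that $\cu(ab)$ has no zeros and that, for all
$p\in R$,
$$ \cu(abp)=\cu(a)\,(\cu(bp)\com\sigma_{a})
   =\cu(ab)\,(p\com\sigma_{b}\com\sigma_{a})\;. $$

(iii) Put $b=S(a)$ in \eqref{eq:sigma}. The left side is $\cu(a)^{2}$ by Lemma
\ref{lem:id} (iii), so $\cu(a)=\cu(S(a))\com\sigma_{a}$ on $W_{a}$. Hence
$\sigma_{a}$ maps $W_{a}$ into $W_{S(a)}$, and (ii) gives
$\sigma_{S(a)}\com\sigma_{a}=\sigma_{\cu(a)^{2}}=\id$. The same applies with $a$
and $S(a)$ exchanged.
\end{proof}

An {\em arrow} of $A$ is a germ $a_{y}$, where $a\in G^{S}_{w}(A)$ is
normalized at $y$. When we write an arrow in this form, $a$ is understood to be
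such a representative. The arrows make up the sheaf
$$ \Gsp(A)=\EspL(A)\;,\qquad\Lambda=G^{S}_{w}(A)\;, $$
which the next theorem turns into the {\em spectral \'{e}tale groupoid} of $A$.

\begin{theo} \label{theo:grpd}
The sheaf $\Gsp(A)$ is an \'{e}tale Lie groupoid over $M$, with
$$ t(a_{y})=y\;,\quad s(a_{y})=x\;,\quad a_{y}b_{x}=(ab)_{y}\;,\quad
   (a_{y})^{-1}=S(a)_{x}\;,\quad 1_{y}=\eta_{y}\;, $$
where $x=\sigma_{a}(y)$ and $\eta$ is a cut-off at $y$. Restricting the maps
$\widetilde{\alpha}$ gives a functor $\Gsp:\HoAlgd(R)\ra\EtGrpd(M)$.
\end{theo}
\begin{proof}
Since $N_{y}(A)$ is a right ideal, the germ $(ab)_{y}$ depends only on $a_{y}$
and $b$. In particular the numbers $p(x)=\cu(ap)(y)$, $p\in R$, depend only on
$a_{y}$, so $s$ is well defined. If $\theta$ is a cut-off at $x$, then
Proposition \ref{prop:sigma} (i), with $f$ a cut-off at $y$, gives
$(a\theta)_{y}=a_{y}$. Hence $(ab)_{y}=(a\theta b)_{y}$ for every such
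$\theta$, and so $(ab)_{y}$ depends only on $a_{y}$ and $b_{x}$.

If $b_{x}$ is an arrow, then $(ab)_{y}$ is an arrow by Lemma \ref{lem:id} and
\eqref{eq:sigma}. Its source is $s(b_{x})$ by Proposition \ref{prop:sigma}
(ii), which also gives $s(1_{y})=y$. Associativity is inherited from $A$, and
the unit laws are $(\eta a)_{y}=a_{y}=(a\theta)_{y}$. By Proposition
\ref{prop:sigma} (iii), $S(a)_{x}$ is an arrow with source $y$. It is inverse
to $a_{y}$ by Lemma \ref{lem:id} (iii), applied to $a$ and to $S(a)$.

Near any given point, the arrows $a_{y}$ and the composable pairs
$(a_{y},b_{\sigma_{a}(y)})$ are parametrized by $y$, with $a$ and $b$ fixed. In
these charts the source and the inverse are given by $\sigma_{a}$, while the
target, the product and the unit are given by the identity. All of them are
therefore local diffeomorphisms.

A morphism $\alpha$ of Hopf algebroids preserves companions, products and $\cu$,
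and fixes $R$. Hence $\sigma_{\alpha(a)}=\sigma_{a}$, and $\widetilde{\alpha}$
restricts to a morphism of groupoids.
\end{proof}

\Rem
In \cite{Mrc02} the source of $a_{y}$ is $\tau^{-1}(y)$, where
$f\com\tau=\cu(S(a)f)$ for all $f$ supported in an open neighbourhood $W$ of
$y$ on which $a$ is normalized. By \eqref{eq:sigma} for $S(a)$ and Proposition
\ref{prop:sigma} (iii), we have $\cu(S(a)f)(\sigma_{a}(y))=f(y)$, so
$\tau^{-1}(y)=\sigma_{a}(y)$. The other structure maps are given there by the
same formulas as here, so the two groupoids coincide.
\vspace{2mm}

\begin{theo} \label{theo:unit}
For every \'{e}tale Lie groupoid $G$ over $M$, the natural identification
$\Phi$ is an isomorphism of Lie groupoids from $G$ onto
$\Gsp(\Cc(G))=\Esp(\Cc(G))$.
\end{theo}
\begin{proof}
Let $U$ be a bisection and $f\in\Cc(t(U))$. By \eqref{eq:coalg} and
\eqref{eq:conv}, $f[U]$ has the companion $f'[U]$ for any $f'\in\Cc(t(U))$ with
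$ff'=f$. Each $g\in U$ equals $(f[U])_{t(g)}$ for a cut-off $f$ at $t(g)$, and
is thus an arrow of $\Cc(G)$. Theorem \ref{theo:sheaf} now gives
$$ G\subset\Gsp(\Cc(G))\subset\Esp(\Cc(G))=G $$
as sheaves, and the units agree because $f[M]=f$. The sources agree because
$\cu(f[U]\,q)=f(q\com\sigma_{U})$ for $q\in R$. Finally, let
$h=(p[V])_{s(g)}$, where $V$ is a bisection and $p$ is a cut-off at $s(g)$.
Then $f(p\com\sigma_{U})$ is a cut-off at $t(g)$, so by \eqref{eq:conv} the
germ $(f[U]\,p[V])_{t(g)}$ is the point $gh$ of $UV$.
\end{proof}

\begin{theo} \label{theo:adj}
For every \'{e}tale Lie groupoid $G$ over $M$ and every Hopf algebroid $A$ over
$R$, the restriction $\alpha\mapsto\widetilde{\alpha}|_{G}$ is a natural
bijection
$$ \Hom_{\HoAlgd(R)}(\Cc(G),A)\lra\Hom_{\EtGrpd(M)}(G,\Gsp(A))\;. $$
Thus $\Cc$ is a fully faithful left adjoint of $\Gsp$.
\end{theo}
\begin{proof}
The map is well defined by Theorems \ref{theo:grpd} and \ref{theo:unit}, and it
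is natural and injective by Theorem \ref{theo:sheaf}. Let $\phi:G\ra\Gsp(A)$ be
a morphism of groupoids. Its extension $\alpha=\hat{\phi}$ is a homomorphism of
coalgebras, again by Theorem \ref{theo:sheaf}. It fixes $R$, because
$\alpha(f)_{x}=f_{x}\phi(1_{x})=f_{x}$ for all $x$. We must show that it
preserves products and $S$.

The groupoid $G$ is covered by bisections on which $\phi$ is represented by
elements of $G^{S}_{w}(A)$. So it suffices to consider $u=f[U]$ and $v=p[V]$,
where $a,b\in G^{S}_{w}(A)$ represent $\phi$ on the bisections $U$ and $V$. Then
$a$ is normalized on $t(U)$, and $\sigma_{a}=\sigma_{U}$ there because
$s\com\phi=s$. Since $\phi$ preserves products and inverses, $ab$ represents it
on $UV$ and $S(a)$ represents it on $U^{-1}$. Propositions \ref{prop:free} (ii)
and \ref{prop:sigma} (i) give
$$ \alpha(uv)=f(p\com\sigma_{U})\,ab=fa\,pb=\alpha(u)\alpha(v)\;. $$
Next choose $q\in\Cc(s(U))$ equal to $1$ on $\sigma_{U}(\supp(f))$. By
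\eqref{eq:conv} we have $u=uq$ and $S(u)=q[U^{-1}]\,f$. As $\alpha$ is
multiplicative and fixes $R$, it follows that
$$ \alpha(S(u))=qS(a)f=S(faq)=S(\alpha(uq))=S(\alpha(u))\;. $$
This proves bijectivity. For $A=\Cc(H)$ we have $\Gsp(A)=H$ and the inverse
bijection is $\phi\mapsto\phi_{+}$, so $\Cc$ is fully faithful.
\end{proof}

The counit of this adjunction is the extension of the identity of $\Gsp(A)$,
that is, the map
$$ \Theta_{A}=\Psi^{\Lambda}_{A}:\Cc(\Gsp(A))\lra A\;,\qquad
   \Lambda=G^{S}_{w}(A)\;. $$
In particular it is a natural morphism of Hopf algebroids, and Proposition
\ref{prop:crit} gives separate criteria for its surjectivity and its
injectivity.

\begin{theo} \label{theo:image}
For a Hopf algebroid $A$ over $R$, these statements are equivalent:
\begin{enumerate}
\item [(i)]   $A\cong\Cc(G)$ for some \'{e}tale Lie groupoid $G$ over $M$.
\item [(ii)]  $\Theta_{A}$ is an isomorphism.
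\item [(iii)] The set $G^{S}_{w}(A)$ is normally linearly independent and
              normally generates $A$.
\item [(iv)]  For each $y\in M$, the arrows with target $y$ form a basis of
              $A_{y}$ over $R_{y}$.
\end{enumerate}
Any groupoid $G$ as in {\rm (i)} is isomorphic to $\Gsp(A)$.
\end{theo}
\begin{proof}
Proposition \ref{prop:crit} shows that (ii), (iii) and (iv) are equivalent, and
(ii) implies (i). By Theorems \ref{theo:grpd} and \ref{theo:unit}, an
isomorphism $\Cc(G)\cong A$ induces an isomorphism of groupoids
$G\cong\Gsp(A)$. It thus carries the basis $t^{-1}(y)$ of $\Cc(G)_{y}$ onto the
set of arrows of $A$ with target $y$, which gives (iv).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Con}    A. Connes, A survey of foliations and operator algebras.
                 {\em Proc. Sympos. Pure Math.} 38, Part I (1982) 521--628.

\bibitem{CraMoe} M. Crainic and I. Moerdijk, A homology theory for \'{e}tale
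                 groupoids. {\em J. Reine Angew. Math.} 521 (2000) 25--46.

\bibitem{Kal}    J. Kali\v{s}nik, Locally convex bialgebroid of an action Lie
                 groupoid. arXiv:2303.11386 (2023).

\bibitem{KM08}   J. Kali\v{s}nik and J. Mr\v{c}un, Equivalence between the
                 Morita categories of \'{e}tale Lie groupoids and of locally
                 grouplike Hopf algebroids. {\em Indag. Math.} 19 (2008)
                 73--96; arXiv:math/0703374.

\bibitem{KM13}   J. Kali\v{s}nik and J. Mr\v{c}un, A Cartier-Gabriel-Kostant
                 structure theorem for Hopf algebroids. {\em Adv. Math.} 232
                 (2013) 295--310; arXiv:1012.6010.

\bibitem{Kum}    A. Kumjian, On $C^{\ast}$-diagonals.
                 {\em Canad. J. Math.} 38 (1986) 969--1008.

\bibitem{Mrc02}  J. Mr\v{c}un, On spectral representation of coalgebras and
                 Hopf algebroids. arXiv:math/0208199 (2002).

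\bibitem{Mrc07a} J. Mr\v{c}un, On duality between \'{e}tale groupoids and Hopf
                 algebroids. {\em J. Pure Appl. Algebra} 210 (2007) 267--282.

\bibitem{Mrc07b} J. Mr\v{c}un, Sheaf coalgebras and duality.
                 {\em Topology Appl.} 154 (2007) 2795--2812.

\bibitem{Ste}    B. Steinberg, Modules over \'{e}tale groupoid algebras as
                 sheaves. arXiv:1406.0088 (2014).

\bibitem{TVD}    T. Timmermann and A. Van Daele, Multiplier Hopf algebroids.
                 Basic theory and examples. arXiv:1307.0769 (2013).

\end{thebibliography}
\end{document}
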